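# Which factors force distributional chaos? A threshold below positive entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz and Lacroix asked whether a system all of whose extensions are DC2 chaotic must have positive entropy. We answer negatively, with an explicit zero-entropy subshift all of whose extensions have even the strongest form of distributional chaos, uniform DC1. We determine, up to an arbitrary iterated logarithm, the word complexity $p(n)$ at which this becomes possible: the threshold is divergence of $\sum n^{-2}\log p(n)$. The same method shows that a semiconjugacy onto the full shift implies uniform DC1, with no assumption on the fibres. In contrast, DC1 need not lift through a two-to-one factor map, which answers a question of Oprocha and Wilczyński.

## 1. Introduction

A *system* $(X,T)$ is a continuous self-map of a compact metric space. It is an *extension* of $(Y,S)$ if there is a continuous surjection $\pi:X\to Y$ with $\pi T=S\pi$. We say that $Y$ **forces** a property if every extension of $Y$ has it.

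Call a pair $(x,x')$ *statistically proximal* if $\{t\ge0:d(T^tx,T^tx')<\delta\}$ has upper density $1$ for every $\delta>0$. Call it *$(\varepsilon,\beta)$-scrambled* if, in addition, $\{t\ge0:d(T^tx,T^tx')>\varepsilon\}$ has upper density at least $\beta$.

A *DC2 pair* (or mean Li–Yorke pair) is a pair that is $(\varepsilon,\beta)$-scrambled for some $\varepsilon,\beta>0$. It is a *DC1 pair* if one can take $\beta=1$; this is the notion of Schweizer and Smítal [SS]. We call a system *uniformly DC2* if it contains a Cantor set whose pairs of distinct points are all $(\varepsilon,\beta)$-scrambled for fixed $\varepsilon,\beta>0$. It is *uniformly DC1* if moreover $\beta=1$.

In applications, chaos is usually established by constructing a semiconjugacy onto a symbolic model. The basic question is therefore which models force chaos.

### Previous results

* Downarowicz [D] proved that positive topological entropy implies, and hence forces, uniform DC2. It does not imply DC1 (Pikuła [P]).
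* Downarowicz and Lacroix [DL3, Question 2] asked for the converse: *must a system whose extensions are all DC2 chaotic have positive entropy?* They had proved the analogous converses for asymptotic pairs and for pairs whose average distance converges to zero [DL1, DL2]. They also asked whether their measure-theoretic chaos passes to extensions [DL3, Question 3].
* DC1 was known to lift from symbolic factors under hypotheses on the fibres [OW, FOW]. Foryś, Oprocha and Wilczyński [FOW] lift it from an infinite mixing sofic shift when some fixed point has a finite fibre consisting of periodic points.
* The question of Oprocha and Wilczyński whether distributional chaos lifts through every finite-to-one factor map is left open in [FOW]. Doleželová-Hantáková [DH] found a DC1 system having an extension without DC2 pairs, but the fibres there are circles.

### New results

Logarithms are to base $2$, and $\log^{(r)}$ is the $r$-fold iterated logarithm. Subshifts are two-sided and have finite alphabets. We write $p_Y(n)$ for the number of words of length $n$ in a subshift $Y$.

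**Theorem A.** *There is a subshift of zero topological entropy that forces uniform DC1. More precisely, let $\psi:\mathbb N\to(0,\infty)$ be nondecreasing, with $\psi(n)\ge\log n$ and with $\psi(n)/n$ nonincreasing and tending to $0$. If*
$$\sum_n\frac{\psi(n)}{n^2}=\infty,$$
*then some subshift $Y$ with $\log p_Y(n)\asymp\psi(n)$ forces uniform DC1.*

**Theorem B.** *Let $Y$ be a subshift such that, for some $r\ge1$,*
$$\sum_{n\text{ large}}\frac{\log p_Y(n)}{n^2}\,\log^{(r)}n<\infty .$$
*Then $Y$ has an extension without any DC2 pair.*

Theorem A answers Question 2 of [DL3] negatively, and Theorem B shows that its growth condition is essentially optimal. A subshift with
$$\log p_Y(n)\asymp n/(\log n)^{\alpha}$$
can force uniform DC1 if $0<\alpha\le1$, and cannot force even one DC2 pair if $\alpha>1$. The same transition at $\alpha=1$ occurs for $n/\big(\log n\,(\log\log n)^\alpha\big)$, and so on along the logarithmic scale.

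A system $(X,T)$ has a *semi-horseshoe* if, for some $q\ge1$, a subsystem of $(X,T^q)$ is an extension of the one-sided or two-sided full shift on two symbols.

**Theorem C.** *Every system with a semi-horseshoe is uniformly DC1.*

Thus no information about fibres is needed. For example, all $C^1$ partially hyperbolic diffeomorphisms are uniformly DC1, since they have semi-horseshoes [HLXY]. See [HLT] for further classes with semi-horseshoes.

**Theorem D.**

1. *There is a uniformly DC1 system with an exactly two-to-one extension that has no DC2 pair.*
2. *Measure-theoretic chaos in the sense of [DL3] does not pass to ergodic extensions.*

This answers the finite-to-one question and, for the basic version of measure-theoretic chaos, Question 3 of [DL3].

### Method

To destroy chaos, an extension must remember the past of the factor at every time scale. Each dyadic scale costs some entropy, and the total cost is finite. So if the factor produces a non-summable amount of information across scales, some scales are forgotten. Section 2 turns this into a criterion, which gives Theorems A and C. Below the threshold, error-correcting codes store the information at all scales, which gives Theorems B and D.

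Several ingredients have precedents. Conditioning on long remote windows comes from [D]. Our stationary random measures are Glasner's quasifactors [G], and choosing a lift of maximal energy is in the spirit of Austin's sated extensions [A]. Telescoping mutual information across scales appears in the theory of tree codes [CSS]. The subshifts of Section 4 are related to the zero-entropy example in [DL3]. Section 5 uses the classical Gilbert–Varshamov argument and Forney's concatenation of codes.

We use two theorems of Mycielski [M1, M2]. Let $K$ be a compact metric space and $R\subset K\times K$. There is a Cantor set in $K$ whose pairs of distinct points all lie in $R$ in each of the following cases:

* $K$ has no isolated points and $R$ is a dense $G_\delta$;
* $R$ has full $\kappa\times\kappa$ measure for a nonatomic Borel probability $\kappa$.

## 2. A criterion for forcing chaos

Let $M(Y)$ be the compact space of Borel probability measures on $Y$. We use the same letter for a map and for its action on measures. A *stationary random measure* on $(Y,S)$ is an $S$-invariant Borel probability $\Lambda$ on $M(Y)$.

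Time intervals are intervals of integers. Partitions of a phase space are finite and Borel, and $Q^E=\bigvee_{t\in E}S^{-t}Q$. Entropy and mutual information with respect to $\kappa$ are denoted $H_\kappa$ and $I_\kappa$. Define
$$\Delta_\kappa(Q,N,c)=\sum_{t=0}^{N-1}H_\kappa(S^{-t}Q)-\max\sum_{i=1}^cH_\kappa(Q^{E_i}),$$
where the maximum is over all decompositions of $[0,N)$ into $c$ disjoint, possibly empty, sets $E_i$. This quantity is nonnegative. It vanishes exactly when the times can be coloured with $c$ colours so that the observations of each colour are independent.

**Definition.** A stationary random measure $\Lambda$ is *Dini–Kolmogorov* if there are partitions $Q$ of arbitrarily small diameter with the following property. For every $\eta>0$ there are positive integers $c_j$ such that
$$\sum_{j}\frac1{c_j}=\infty,\qquad \int\Delta_\kappa(Q,2^j,c_j)\,d\Lambda(\kappa)\le\eta\,2^j\quad(j\ge0).\tag{1}$$

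Kolmogorov systems satisfy this with boundedly many colours (Section 3). The definition allows about $\log N$ colours for $N$ times, which turns out to be compatible with zero entropy.

**Theorem 1.** *Let $\Lambda$ be a Dini–Kolmogorov stationary random measure on $(Y,S)$.*

*(a) If $\Lambda$ is not concentrated on Dirac measures, then $Y$ forces uniform DC2.*

*(b) Suppose there is $\varepsilon_0>0$ such that $\Lambda$-almost every $\kappa$ has a coupling with itself concentrated on*
$$\{(y,y'):d(S^ty,S^ty')\ge\varepsilon_0\text{ for all }t\ge0\}.$$
*Then $Y$ forces uniform DC1.*

For the proof, fix an arbitrary extension $\pi:(X,T)\to(Y,S)$.

### 2.1. A lift of maximal energy

Let $(f_i)_{i\ge1}$ be dense in the unit ball of $C(X)$. For a signed measure $\nu$ put
$$\|\nu\|^2=\sum_i2^{-i}\Big(\int f_i\,d\nu\Big)^2 .$$
This norm comes from an inner product and induces the weak* topology on $M(X)$.

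The map $\pi:M(X)\to M(Y)$ is a factor map of compact systems. So the stationary random measures $\Theta$ on $X$ with $\pi\Theta=\Lambda$ form a nonempty compact set. Fix one that **maximizes** the continuous functional
$$\mathcal E(\Theta)=\int\|m\|^2\,d\Theta(m).$$

Write $m_A=m(\,\cdot\mid A)$. For a partition $W$ of $X$ put
$$V(m,W)=\sum_{A\in W,\ m(A)>0}m(A)\,\|m_A-m\|^2 .$$

**Lemma 2.** *Let $P$ be a partition of $X$, let $L$ be a power of $2$, and let $\theta>0$. There is an interval $J=[a,b)$ with $a\ge1$ and $b\ge La$ such that*
$$\int V(m,P^J)\,d\Theta(m)<\theta .$$

*Proof.* **Step 1: a scale at which little is remembered.** Fix $i\ge1$. Choose $Q=Q_i$ of diameter less than $1/i$, and integers $c_j$, satisfying (1) with $\eta=1/i$. Put
$$Q'=\pi^{-1}Q,\qquad R=P\vee Q',\qquad H_n=\int H_m(R^{[0,n)})\,d\Theta .$$
By stationarity,
$$I_n:=\int I_m\big(R^{[0,n)};R^{[n,2n)}\big)\,d\Theta=2H_n-H_{2n}.$$
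Hence
$$\sum_{j\ge0}\frac{I_{2^j}}{2^j}=2\sum_{j\ge0}\Big(\frac{H_{2^j}}{2^j}-\frac{H_{2^{j+1}}}{2^{j+1}}\Big)\le2H_1 .$$
In particular $\sum_j2^{-j}I_{L2^j}<\infty$. Since $\sum 1/c_j=\infty$, there is $j\ge i$ with $c_jI_{L2^j}\le2^j/i$.

Put $N=2^j$ and $W=P^{[N,N+LN)}$. Shifting time by $LN-N$ and using stationarity gives
$$\int I_m\big(W;Q'^{[0,N)}\big)\,d\Theta\le I_{LN}\le\frac{N}{i\,c_j}.\tag{2}$$
For every $E\subset[0,N)$, subadditivity of conditional entropy gives
$$\sum_{t\in E}I_m(W;T^{-t}Q')\le\sum_{t\in E}H_m(T^{-t}Q')-H_m(Q'^E)+I_m\big(W;Q'^{[0,N)}\big).$$
Sum this over the $c_j$ sets of a decomposition that is optimal for $\pi m$, and integrate. By (1) and (2),
$$\frac1N\sum_{t=0}^{N-1}\int I_m(W;T^{-t}Q')\,d\Theta\le\frac2i .\tag{3}$$

**Step 2: conditioning produces a competing lift.** Choose $m$ with law $\Theta$. Then choose $A\in W$ with probability $m(A)$, and independently choose $t$ uniformly in $[0,N)$. Put
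$$u_i=T^tm,\qquad v_i=T^t(m_A).$$
The law of $u_i$ is $\Theta$. Let $\Theta_i$ be the law of $v_i$. It is the average of $N\ge2^i$ successive images of one measure on $M(X)$. So every limit point of $(\Theta_i)$ is stationary.

The left side of (3) is the expected relative entropy of $\pi v_i$ with respect to $\pi u_i$ on the partition $Q_i$. By Pinsker's inequality,
$$\mathbb E\sum_{B\in Q_i}|\pi v_i(B)-\pi u_i(B)|\longrightarrow0 .$$
Since $\operatorname{diam}Q_i\to0$, it follows that
$$\mathbb E\Big|\int g\,d(\pi v_i)-\int g\,d(\pi u_i)\Big|\longrightarrow0\qquad\text{for every }g\in C(Y).$$
As $\pi u_i$ has law $\Lambda$, we get $\pi\Theta_i\to\Lambda$. Thus every limit point of $(\Theta_i)$ is a stationary lift of $\Lambda$. By maximality,
$$\limsup_i\mathcal E(\Theta_i)\le\mathcal E(\Theta).$$

**Step 3: conditioning changes almost nothing.** Since $\mathbb E(v_i\mid m,t)=u_i$, we have
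$$0\le\mathbb E\|v_i-u_i\|^2=\mathcal E(\Theta_i)-\mathcal E(\Theta).$$
By Step 2 this tends to $0$.

Put $J_t=[N-t,\,N-t+LN)$. Then $W=T^{-t}P^{J_t}$, and $T^t(m_{T^{-t}A'})=(T^tm)_{A'}$ for every atom $A'\in P^{J_t}$ of positive $T^tm$ measure. By stationarity,
$$\mathbb E\|v_i-u_i\|^2=\frac1N\sum_{t=0}^{N-1}\int V(m,P^{J_t})\,d\Theta .$$
For large $i$, one of the intervals $J_t$ is therefore as required. ∎

### 2.2. Tracing

Choose partitions $P_k$ of $X$ of diameter less than $1/k$. Lemma 2 gives intervals $J_k=[a_k,b_k)$ with
$$a_k\ge1,\qquad b_k\ge2^ka_k,\qquad\int V(m,P_k^{J_k})\,d\Theta<2^{-k}.$$
Hence $V(m,P_k^{J_k})\to0$ for $\Theta$-almost every $m$. Call such a measure $m$ *forgetful*.

**Lemma 3.** *Let $m$ be forgetful, and let $U,U'$ be nonempty relatively open subsets of $K=\operatorname{supp}m$. Let $G_k$ be the union of the atoms of $P_k^{J_k}$ that meet both $U$ and $U'$. Then $m(G_k)\to1$.*

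*Proof.* The set $\{\nu\in M(K):\nu(U)>0,\ \nu(U')>0\}$ is open in $M(K)$ and contains $m$. So it contains the ball in $M(K)$ of some radius $\gamma>0$ about $m$. Every $m_A$ belongs to $M(K)$. By Chebyshev's inequality,
$$1-m(G_k)\le\gamma^{-2}V(m,P_k^{J_k})\to0. \qquad∎$$

By the definition of $G_k$, every pair in $G_k\times G_k$ is traced throughout $J_k$, within $1/k$ in each coordinate, by a pair in $U\times U'$.

### 2.3. Proof of Theorem 1

For constants $\varepsilon,\beta,n_0$, let $\Gamma$ be the Borel set of pairs $(x,x')$ such that
$$\#\{0\le t<n:d(T^tx,T^tx')>2\varepsilon\}\ge\beta n\qquad\text{for all }n\ge n_0 .$$

**Claim.** There are $\varepsilon,\beta>0$, an integer $n_0$ and a forgetful $m$ such that $G\times G$ meets $\Gamma$ for every Borel set $G$ with $m(G)$ sufficiently close to $1$. In case (b) one can take $\beta=1$.

*Case (a).* The measure $\lambda=\int m\times m\,d\Theta$ is $T\times T$-invariant and is not concentrated on the diagonal. Choose $\varepsilon,\beta>0$ with $\lambda\{d>2\varepsilon\}>\beta$. By Birkhoff's theorem, $\lambda(\Gamma)>0$ for some $n_0$. So $(m\times m)(\Gamma)>0$ for some forgetful $m$, which proves the claim in this case.

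*Case (b).* Choose $\varepsilon$ so that $d(x,x')\le2\varepsilon$ implies $d(\pi x,\pi x')<\varepsilon_0$. Put $\beta=n_0=1$. Take a forgetful $m$ such that $\kappa=\pi m$ has a coupling as in (b).

If $m(G)>1/2$, choose a compact $G'\subset G$ with $m(G')>1/2$. Then $\kappa(\pi G')>1/2$, so the coupling gives positive mass to $\pi G'\times\pi G'$. This set therefore contains a pair whose orbits stay at least $\varepsilon_0$ apart. Any lift of that pair to $G'\times G'$ lies in $\Gamma$. The claim is proved.

Let $K=\operatorname{supp}m$. For $q\ge1$ consider the open subsets of $K\times K$
$$\mathcal C_q=\bigcup_{n\ge q}\big\{(x,x'):\#\{0\le t<n:d(T^tx,T^tx')<1/q\}>(1-1/q)n\big\},$$
$$\mathcal S_q=\bigcup_{n\ge q}\big\{(x,x'):\#\{0\le t<n:d(T^tx,T^tx')>\varepsilon\}>(\beta-1/q)n\big\}.$$
Both are dense. Indeed, take $U,U'$ as in Lemma 3, let $k$ be large, and use $n=b_k$.

* A pair in $U\times U'$ whose points share an atom of $P_k^{J_k}$ is $1/k$-close at no fewer than $(1-2^{-k})b_k$ times before $b_k$. It lies in $\mathcal C_q$.
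* By the claim, $G_k\times G_k$ contains a pair in $\Gamma$. A pair in $U\times U'$ that traces it on $J_k$ is more than $\varepsilon$ apart at no fewer than $\beta b_k-a_k\ge(\beta-2^{-k})b_k$ times before $b_k$. It lies in $\mathcal S_q$.

Thus $\bigcap_q(\mathcal C_q\cap\mathcal S_q)$ is a dense $G_\delta$ in $K\times K$, and it consists of $(\varepsilon,\beta)$-scrambled pairs. It misses the diagonal, so $K$ has no isolated points. Mycielski's theorem gives the required Cantor set. ∎

## 3. Horseshoes and positive entropy

**Proof of Theorem C.** The two-sided full shift is an extension of the one-sided shift, so it suffices to consider the latter. Let $\mu$ be the fair Bernoulli measure, and put $\Lambda=\delta_\mu$.

If $Q$ is the partition into cylinders of length $r$, colouring times by their residues modulo $r$ gives $\Delta_\mu(Q,N,r)=0$. So $\Lambda$ is Dini–Kolmogorov. Exchanging $0$ and $1$ in every coordinate gives the coupling required in Theorem 1(b). Hence $(X,T^q)$ is uniformly DC1.

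The same Cantor set works for $T$, by uniform continuity of $T,\dots,T^q$. Sufficient closeness at time $qn$ gives any prescribed closeness throughout $[qn,qn+q)$. Separation by $\varepsilon$ at time $qn$ gives separation by a fixed $\varepsilon'>0$ throughout $(qn-q,qn]$. ∎

The criterion also contains Downarowicz's theorem.

**Corollary 4.** *Let $\mu$ be an ergodic measure of positive entropy on $(Y,S)$. Then $Y$ forces uniform DC2. If moreover $\mu$ has trivial Pinsker $\sigma$-algebra and $\operatorname{supp}\mu$ contains no fixed point, then $Y$ forces uniform DC1.*

*Proof.* Let $\Pi$ be the Pinsker $\sigma$-algebra, and let $\Lambda$ be the law of the conditional measures of $\mu$ given $\Pi$. It is stationary because $S^{-1}\Pi=\Pi$ modulo $\mu$. It is not concentrated on Dirac measures, because the factor defined by $\Pi$ has entropy zero.

We use the standard fact that, for every partition $Q$,
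$$H_\mu(Q\mid Q^{[g,\infty)}\vee\Pi)\to H_\mu(Q\mid\Pi)\qquad(g\to\infty);$$
see [D, §2.3]. Given $\eta>0$, choose $g$ so that the difference is at most $\eta$. If a finite set $E$ lies in one residue class modulo $g$, the chain rule gives
$$H_\mu(Q^E\mid\Pi)\ge|E|\,\big(H_\mu(Q\mid\Pi)-\eta\big).$$
So (1) holds with $c_j=g$, and Theorem 1(a) applies.

For the last assertion, $\Lambda=\delta_\mu$, and the law of $(y,Sy)$ is a coupling as in Theorem 1(b). ∎

## 4. Zero-entropy systems that force DC1

Let $\Omega$ be the group of $2$-adic integers, with the rotation $\omega\mapsto\omega+1$. Given $\omega$, a *$j$-block* is an interval $[a,a+2^j)\subset\mathbb Z$ with $\omega+a\equiv0\pmod{2^j}$. The $j$-blocks partition $\mathbb Z$, and each $(j+1)$-block is the union of two $j$-blocks. The left shift on sequences is denoted $\sigma$.

Fix $D\subset\{0,1,2,\dots\}$ and put $e(j)=|D\cap[0,j)|$. Write $s\sim_\omega t$ if the binary expansions of $\omega+s$ and $\omega+t$ differ in finitely many positions, all belonging to $D$. Equivalently, $s$ and $t$ lie in a common block $[a,a+2^j)$, and the digits of $s-a$ and $t-a$ agree outside $D$.

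This is an equivalence relation on $\mathbb Z$. A $j$-block meets exactly $2^{j-e(j)}$ classes, each in exactly $2^{e(j)}$ points. Define
$$Y_D=\{y\in\{0,1\}^{\mathbb Z}:\text{ for some }\omega,\ y\text{ is constant on every }\sim_\omega\text{-class}\}.$$
Informally, $y_t$ ignores those binary digits of $t$ whose positions lie in $D$.

For fixed $s,t$, the condition $s\sim_\omega t$ is open in $\omega$. So the admissible pairs $(y,\omega)$ form a closed set, which is invariant under $(y,\omega)\mapsto(\sigma y,\omega+1)$ and its inverse. Its projection $Y_D$ is a subshift. Every interval of length $2^j$ is covered by two consecutive $j$-blocks, with $2^j$ possible offsets. Therefore
$$2^{j-e(j)}\le\log p_{Y_D}(2^j)\le j+2^{j+1-e(j)}.\tag{4}$$

**Proposition 5.** *If $\sum_j2^{-e(j)}=\infty$, then $Y_D$ forces uniform DC1.*

*Proof.* Let $\kappa_\omega\in M(Y_D)$ assign independent fair bits to the $\sim_\omega$-classes. The map $\omega\mapsto\kappa_\omega$ is Borel, and $\sigma\kappa_\omega=\kappa_{\omega+1}$. So the image $\Lambda$ of Haar measure under this map is stationary. Flipping all bits preserves each $\kappa_\omega$ and gives the coupling required in Theorem 1(b).

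Let $Q$ be the partition according to the coordinates in $[-r,r]$, and fix $\omega$ and $j$. Join distinct times $t,t'\in[0,2^j)$ by an edge if some class meets both $[t-r,t+r]$ and $[t'-r,t'+r]$.

The interval $[-r,2^j+r)$ meets at most $2r+2$ of the $j$-blocks. So each class has at most $(2r+2)2^{e(j)}$ points in it. All degrees of the graph are therefore less than
$$c_j=(2r+2)^3\,2^{e(j)}.\tag{5}$$

Colour the graph properly with $c_j$ colours. Observations at times of the same colour depend on disjoint sets of independent bits. Thus $\Delta_{\kappa_\omega}(Q,2^j,c_j)=0$. Since $\sum1/c_j=\infty$, Theorem 1(b) applies. ∎

For example, take $D=\{1,2,4,8,\dots\}$. Then $2^{e(j)}\asymp j$. So $Y_D$ forces uniform DC1, although $\log p_{Y_D}(n)\asymp n/\log n$.

**Proof of Theorem A.** Put $w_j=\psi(2^j)/2^j$. Then $w_j/2\le w_{j+1}\le w_j$, and $\sum w_j=\infty$ by Cauchy condensation.

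The integers $e(j)=\lceil\log(w_0/w_j)\rceil$ start at $0$ and have increments $0$ or $1$. So they arise from a set $D$. Since $2^{-e(j)}\asymp w_j$, Proposition 5 applies.

By (4) and the inequality $\psi(2^j)\ge j$, we have $\log p_{Y_D}(2^j)\asymp\psi(2^j)$. Monotonicity and $\psi(2n)\le2\psi(n)$ extend this to all $n$. The entropy is zero because $\psi(n)/n\to0$. ∎

## 5. Removing chaos below the threshold

We now prove Theorem B. Let $Y$ satisfy its hypothesis. We construct the extension inside $Y\times\Omega\times\mathbb F_2^{\mathbb Z}$.

Given $(y,\omega)$, the *message* of a $j$-block $[a,a+2^j)$ is the word of $y$ on $[a-2^{j+1},a+2^j)$. The message of a block determines the messages of all its sub-blocks. A $j$-block has at most $2^{\ell_j}$ possible messages, where $\ell_j=3\log p_Y(2^j)$.

Put $j_0=6$ and $j_{k+1}=2^{j_k/2}$, which gives the sequence $6,8,16,256,\dots$. Let
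$$\rho_k=\sum_{j_k<j\le j_{k+1}}\ell_j2^{-j}.$$
Since $p_Y$ is nondecreasing, the hypothesis gives
$$\sum_{j\text{ large}}\ell_j2^{-j}\log^{(r)}(2^j)<\infty .$$
We have $j_{k+2}\ge2^{j_k}$ for $k\ge1$, so $\log^{(r)}(2^{j_k})\ge4^k$ for large $k$. Consequently
$$4^k\rho_k\to0.\tag{6}$$

### 5.1. Attaching a bit to each block

For $k\ge1$, call the $j_k$-blocks *$k$-packets*. All codes below are fixed once, independently of $(y,\omega)$.

**Outer codes.** Let $j_k<j\le j_{k+1}$. Put
$$h=2^{j-j_k},\qquad s_j=\lceil2^k(\ell_j/h+1)\rceil .$$
Consider words of length $h$ over the alphabet $\{0,1\}^{s_j}$. At most $2^h\,2^{s_j(1-2^{-k})h}$ of them agree with a given word in more than $2^{-k}h$ places. Greedy selection therefore gives at least
$$2^{h(2^{-k}s_j-1)}\ge2^{\ell_j}$$
words, any two of which differ in at least $(1-2^{-k})h$ places. Assign distinct such codewords to the possible messages of a $j$-block.

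A $j$-block consists of $h$ consecutive $k$-packets. It gives the $i$-th letter of the codeword of its message to its $i$-th packet.

In this way every $k$-packet receives one letter for each $j\in(j_k,j_{k+1}]$. Their concatenation, in order of $j$, is the *label* of the packet. By (6), its length in bits is
$$\sum_{j_k<j\le j_{k+1}}s_j\le2^{k+j_k}\rho_k+(2^k+1)2^{j_k/2}=o(2^{j_k-k}).$$

**Inner codes.** A Hamming ball of radius $n/4$ in $\{0,1\}^n$ has at most $2^{0.82n}$ elements. So there are at least $2^{n/6}$ binary words of length $n$ at mutual distance at least $n/4$.

Hence there is $k_0\ge1$ such that, for all $k\ge k_0$, the labels can be encoded by binary words of length $2^{j_k-k}$, with the codewords of distinct labels differing in at least a quarter of their places.

A $k$-packet consists of $2^{j_k-k}$ consecutive $k$-blocks. It gives the $i$-th bit of its encoded label to its $i$-th $k$-block. This defines a bit $\xi(B)\in\mathbb F_2$ for every $k$-block $B$ with $k\ge k_0$. For $1\le k<k_0$ put $\xi(B)=0$.

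The construction is local in the following sense.

**(L)** The bit of a $k$-block depends only on the message of the $j_{k+1}$-block containing it, and on its position in that block.

### 5.2. The extension

Let $X$ consist of all $(y,\omega,z)\in Y\times\Omega\times\mathbb F_2^{\mathbb Z}$ such that
$$z_{a+2^{k-1}}-z_a=\xi(B)\quad\text{for every }k\ge1\text{ and every }k\text{-block }B=[a,a+2^k).\tag{7}$$
By (L), $X$ is closed. It is invariant under $T(y,\omega,z)=(\sigma y,\omega+1,\sigma z)$.

Equation (7) links the two halves of $B$. By induction, the equations belonging to a block and its sub-blocks have exactly two solutions on that block, and these differ by the constant $1$.

If $\omega\notin\mathbb Z$, the blocks containing $0$ exhaust $\mathbb Z$. So there are exactly two solutions $z$ over $(y,\omega)$.

If $\omega\in\mathbb Z$, each of the half-lines $t<-\omega$ and $t\ge-\omega$ is an increasing union of blocks, and no block meets both. So there are exactly four solutions.

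Thus $X$ is an extension of $Y\times\Omega$, and hence of $Y$. In both cases, the difference of two solutions over the same $(y,\omega)$ is constant on a right half-line.

**Lemma 6.** *Let $(y,\omega,z),(y',\omega,z')\in X$. Let $B$ be a $j$-block with $j>j_{k_0}$ whose messages for $y$ and $y'$ differ. Then $z$ and $z'$ differ in at least $|B|/32$ positions of $B$.*

*Proof.* Put $\delta_{k_0-1}=1/8$ and $\delta_k=(1-2^{-k})\delta_{k-1}$ for $k\ge k_0$. Since $\prod_{k\ge1}(1-2^{-k})\ge1/4$, every $\delta_k$ is at least $1/32$. We prove by induction on $k\ge k_0$ that there are at least $\delta_k|B|$ differences when $j_k<j\le j_{k+1}$.

By the outer code, at least a fraction $1-2^{-k}$ of the $k$-packets in $B$ have different labels for $y$ and $y'$. It suffices to show that $z,z'$ differ in at least $\delta_{k-1}|C|$ positions of each such packet $C$.

If $k>k_0$ and the two messages of $C$ differ, this is the induction hypothesis, because $C$ is a $j_k$-block.

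Otherwise, every $i$-block in $C$ with $1\le i<k$ has the same bit for $y$ and $y'$. For $i<k_0$ this is trivial. For $k_0\le i<k$ it follows from (L), since $j_{i+1}\le j_k$ and the messages of $C$ agree. Hence $z-z'$ is constant on every $(k-1)$-block in $C$.

By the inner code, at least a quarter of the $k$-blocks in $C$ have different bits for $y$ and $y'$. On each of these, (7) shows that $z-z'$ equals $0$ on one half and $1$ on the other. This gives at least $|C|/8\ge\delta_{k-1}|C|$ differences. ∎

**Proof of Theorem B.** Take two points $(y,\omega,z)$ and $(y',\omega',z')$ of $X$. There are three cases.

*Case 1: $\omega\ne\omega'$.* The orbits stay a positive distance apart, because the rotation of $\Omega$ is an isometry.

*Case 2: $\omega=\omega'$ and $y=y'$.* The sequence $z-z'$ is eventually constant. So the orbits are asymptotic or eventually stay a positive distance apart.

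*Case 3: $\omega=\omega'$ and $y\ne y'$.* For large $N$, choose $j$ with $2^{j+1}\le N<2^{j+2}$. Let $B=[a,a+2^j)$ be the $j$-block with $0\le a<2^j$. Then $B\subset[0,N)$, and its message covers $[-2^j,2^j)$. For all large $N$, its two messages therefore differ. By Lemma 6,
$$\#\{0\le t<N:z_t\ne z'_t\}\ge2^j/32\ge N/128 .$$
So the pair is not statistically proximal.

In no case is the pair DC2. ∎

## 6. Proof of Theorem D

Let $D$ be the set of nonnegative even integers and put $Y=Y_D$. By (4), $\log p_Y(n)\asymp\sqrt n$. Section 5 gives an extension $X$ of $Y\times\Omega$ without DC2 pairs.

For any $\omega$, every $\sim_\omega$-class has density zero, since $2^{e(j)-j}\to0$. We choose $0=n_0<n_1<\cdots$ inductively. Let $F_i$ be the union of the classes that meet $[0,n_i)$ but not $[0,n_{i-1})$, where $n_i$ is so large that
$$|F_i\cap[0,n_i)|\ge(1-1/i)\,n_i .\tag{8}$$
The sets $F_i$ are disjoint. Put $F=\bigcup_{i\ge1}F_{2i}$. All these sets depend on $\omega$.

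### Part 1

Define $(\partial z)_t=z_{t+1}-z_t$. Let $\bar X$ be the image of $X$ under the equivariant map
$$(y,\omega,z)\mapsto(y,\omega,\partial z).$$
Since $X$ is invariant under adding the constant $1$ to $z$, this map is exactly two-to-one. It remains to show that $\bar X$ is uniformly DC1.

Fix $\omega\notin\mathbb Z$. The part of $\bar X$ over $\omega$ is compact and projects bijectively, hence homeomorphically, onto $Y$. Write $\bar y$ for its point over $y$.

Suppose that $y,y'$ agree on $F$. By (8), their proportion of disagreements in $[0,n_{2i})$ tends to $0$. Fix $k$. Unless $t$ is the last point of a $k$-block, (7) and (L) show that $(\partial z)_t$ is determined by $\omega$ and by the coordinates of $y$ within a distance of $t$ that depends only on $k$.

So the proportion of disagreements of $\partial z$ and $\partial z'$ in $[0,n_{2i})$ has upper limit at most $2^{-k}$. As $k$ is arbitrary, this proportion tends to $0$. Hence $(\bar y,\bar y')$ is statistically proximal.

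Choose $\varphi:\mathbb N\to\mathbb N$ taking every value infinitely often. For $\alpha\in\{0,1\}^{\mathbb N}$, let $y^\alpha$ equal $\alpha_{\varphi(i)}$ on $F_{2i-1}$ for each $i\ge1$, and $0$ elsewhere. These sequences are constant on classes, and they form a Cantor set in $Y$.

Any two of them agree on $F$. By (8), any two distinct ones differ on a set of upper density $1$. So the points $\overline{y^\alpha}$ form a Cantor set witnessing uniform DC1 in $\bar X$. ∎

### Part 2

By [DL3, Theorem 5], an ergodic measure on a topological system is measure-theoretically chaotic if and only if the complement of every null set contains an uncountable set whose pairs of distinct points are DC2. In particular, no ergodic measure on $X$ is measure-theoretically chaotic.

Every ergodic measure on $Y\times\Omega$ has an ergodic lift to $X$. So it suffices to prove that
$$\mu=\int\kappa_\omega\times\delta_\omega\,d\omega$$
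is ergodic and measure-theoretically chaotic.

Let $f$ be locally constant on $Y\times\Omega$. By the degree bound (5), its Birkhoff average of length $2^j$ has variance $O(2^{e(j)-j})$ under $\kappa_\omega\times\delta_\omega$, uniformly in $\omega$. The mean of this average is a Birkhoff average of the function $\omega\mapsto\int f(y,\omega)\,d\kappa_\omega(y)$ for the ergodic rotation of $\Omega$. Hence these averages of $f$ converge in $L^2(\mu)$ to $\int f\,d\mu$. Thus $\mu$ is ergodic.

Now let $A$ be a Borel $\mu$-null set. Choose $\omega$ such that its section $A_\omega$ is $\kappa_\omega$-null. By Fubini's theorem, we can fix the bits of the classes in $F$ so that the resulting conditional measure $\kappa'$ still gives $A_\omega$ measure zero. The remaining bits are independent and fair, so $\kappa'$ is nonatomic.

Two independent samples $y,y'$ from $\kappa'$ agree on $F$, so they are statistically proximal. The upper density of $\{t\ge0:y_t\ne y'_t\}$ is unchanged by altering finitely many bits, since classes have density zero. By Kolmogorov's zero–one law it is almost surely constant. By (8) for odd $i$ and the reverse Fatou lemma, this constant is at least $1/2$.

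Thus $\kappa'\times\kappa'$-almost every pair is DC2 and has both points outside $A_\omega$. The measure version of Mycielski's theorem gives a Cantor set $C\subset Y\setminus A_\omega$ whose pairs of distinct points are DC2. The set $C\times\{\omega\}$ is as required. ∎

## 7. What remains open

Theorems A and B leave a gap smaller than every iterated logarithm. We do not know whether $\sum n^{-2}\log p_Y(n)<\infty$ alone guarantees an extension without DC2 pairs. Also, Theorem 1 gives sufficient conditions for an individual system to force chaos; we do not claim that they are necessary.
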